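\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Inverse curvature flows with finite-time blow-up]{Inverse curvature flows with finite-time blow-up and the isotropic $L^p$ dual Christoffel--Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hypersurfaces of $\R^{n+1}$ expanding with speed $u^\alpha\rho^\delta f^{-\beta}$, where $u$ is the support function, $\rho$ is the radial function, $f$ is a concave curvature function of degree one, and $\alpha+\delta+\beta>1$. Ding and Li proved convergence to a sphere after rescaling for convex hypersurfaces and $\alpha,\delta\le0$, and asked whether convexity and $\delta\le 0$ are needed. For $\alpha<0$ we remove both: every admissible star-shaped hypersurface becomes round if $\alpha+\delta\le\max\{0,1-8\beta(1+\beta)/|\alpha|\}$. For the Gauss curvature and $\alpha\le0$ we determine the exact range: every uniformly convex hypersurface enclosing the origin becomes round if and only if $\alpha+\delta\le1$. We also prove that the isotropic $L^p$ dual Christoffel--Minkowski problem has only constant solutions for $p>1$ and $q\le p+k$, and that this bound on $q$ is sharp.
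\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gerhardt \cite{G1} and Urbas \cite{U} showed that a star-shaped hypersurface expanding with speed $1/f$, where $f$ is concave and of degree one in the principal curvatures, becomes round after rescaling. With speed $f^{-\beta}$ and $\beta>1$, the hypersurface reaches infinity in finite time. Roundness was then proved for convex hypersurfaces by Schn\"urer \cite{S}, Li \cite{Li} and Gerhardt \cite{G2}, and under a pinching condition by Kr\"oner and Scheuer \cite{KS}. Speeds that involve the support function or the radial function arise from Minkowski type problems; see \cite{BIS,CL,I}.

Let $M_0\subset\R^{n+1}$, $n\ge2$, be a smooth closed hypersurface enclosing the origin. Ding and Li \cite{DL} introduced the flow
\begin{equation}\label{flow}
\partial_tX=S\nu,\qquad S=u^\alpha\rho^\delta f(\kappa)^{-\beta},\qquad\beta>0.
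\end{equation}
Here $\nu$ is the outer unit normal, $u=\langle X,\nu\rangle$, $\rho=|X|$, and $\kappa=(\kappa_1,\dots,\kappa_n)$ are the principal curvatures. We keep their structure conditions on $f$.

\begin{assumption}\label{ass}
$\Gamma\subset\R^n$ is an open convex symmetric cone containing the positive cone $\Gamma_+$. The function $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one, with $f>0$ and $\partial f/\partial\kappa_i>0$ in $\Gamma$, $f=0$ on $\partial\Gamma$, and $f(1,\dots,1)=1$.
\end{assumption}

A hypersurface is \emph{star-shaped} if $u>0$, and \emph{admissible} if $\kappa\in\Gamma$. Throughout we write
\[
\mu=\alpha+\delta,\qquad \iota=\alpha+\delta+\beta-1 .
\]
For $\alpha\le0$ and $\iota\le0$, every star-shaped admissible hypersurface converges to a sphere after rescaling \cite[Theorem 1.2]{DL}. This paper concerns the case $\iota>0$. Let $[0,T^*)$ be the maximal interval on which the solution is smooth, star-shaped and admissible. We say that the solution \emph{becomes round} if $T^*<\infty$ and
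\begin{equation}\label{phi}
\varphi(t)^{-1}M_t\to\Sn\ \text{ in }C^\infty\text{ as }t\to T^*,\qquad\varphi(t)=\big(\iota(T^*-t)\big)^{-1/\iota}.
\end{equation}
Exponential convergence refers to the time variable $\log\varphi$.

By \cite[Theorem 1.3]{DL}, the solution becomes round if $\Gamma=\Gamma_+$, $\alpha\le0$ and $\delta\le0$. This contains the convex results quoted above and the case $\alpha=0$, $f=K^{1/n}$ of Chen and Li \cite{CL}, where $K$ is the Gauss curvature. Ding and Li ask what happens if $M_0$ is not convex or if $\delta>0$. We know of no later progress on this question. Our first result treats both cases.

\begin{theorem}\label{main}
Let $f$ satisfy Assumption \ref{ass}, let $\alpha\le0<\beta$ and $\iota>0$, and let $M_0$ be star-shaped and admissible. The solution of \eqref{flow} becomes round, exponentially, in each of the following cases.
\begin{enumerate}
\item[(i)] $\alpha+\delta\le0$, and either $\alpha<0$ or $\Gamma=\Gamma_+$.
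\item[(ii)] $\alpha<0$ and $\alpha+\delta\le1-8\beta(1+\beta)/|\alpha|$. More generally, $\alpha<0$ and
\begin{equation}\label{star}
\theta_*:=\arctan\sqrt{\frac{2(1+\beta)}{|\alpha|}}+\frac{2\pi\iota}{|\alpha|}<\frac\pi2,\qquad
\alpha+\delta+\beta\tanh^2\Big(\frac\pi4\tan\theta_*\Big)<1 .
\end{equation}
\item[(iii)] The radial function $\rho_0$ of $M_0$ satisfies
\[
\alpha+\delta+\beta\tanh^2\Big(\frac\pi4\max_{\Sn}|D\log\rho_0|\Big)<1 .
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark}: Case (i) contains \cite[Theorem 1.3]{DL}. Cases (i) and (ii) place no further condition on $M_0$, and they apply to $f=\sigma_k^{1/k}$ (normalized) and $k$-convex hypersurfaces. For any $\alpha<0$ and $\beta>0$, condition \eqref{star} holds when $\iota$ is small. For any $\beta>0$ and any value of $\alpha+\delta$ below $1$, case (ii) applies when $|\alpha|$ is large.

For the Gauss curvature we obtain the complete answer.

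\begin{theorem}\label{gauss}
Let $f=K^{1/n}$, $\alpha\le0<\beta$ and $\iota>0$. The solution of \eqref{flow} becomes round for every smooth, closed, uniformly convex $M_0$ enclosing the origin if and only if $\alpha+\delta\le1$. The convergence is exponential if $\alpha+\delta<1$.
\end{theorem}

The next theorem gives three obstructions. The bound $1$ for $\alpha+\delta$ cannot be raised for any $f$. The convexity in Theorem \ref{main}(i) cannot be dropped when $\alpha=0$. The hypothesis $\alpha\le0$ is necessary for general $f$, except possibly at the single value $\alpha=1+\beta$.

\begin{theorem}\label{sharp}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] Let $\alpha+\delta>1$ and let $f$ satisfy Assumption \ref{ass}. If $M_0$ is a sphere that encloses the origin but is not centered at it, the solution does not become round.
\item[(ii)] Let $\alpha=0$, $\delta+\beta>1$ and $f=H/n$. There is a star-shaped mean convex $M_0$ that ceases to be star-shaped while the flow is still smooth.
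\item[(iii)] Let $\alpha>0$, $\alpha\ne1+\beta$, $\delta\in\R$ and $f=n/\sum_i\kappa_i^{-1}$. There is a uniformly convex $M_0$ whose curvature blows up in finite time while $M_t$ stays bounded.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark}: The natural conjecture is that Theorem \ref{gauss} holds for every $f$ in Assumption \ref{ass}. We do not prove this. For general $f$ and arbitrary $M_0$, the part of the range $0<\alpha+\delta\le1$ not covered by \eqref{star} remains open.

The stationary version of the conjecture does hold, and it needs no concavity. Write $r[u]=D^2u+uI$ for a function $u$ on $\Sn$. Convex self-similar solutions of \eqref{flow} satisfy, up to a constant factor, equation \eqref{sol} below with $a=(1-\alpha)/\beta$ and $b=\delta/\beta$. The condition $b\le a$ then reads $\alpha+\delta\le1$.

\begin{theorem}\label{soliton}
Let $F:\Gamma_+\to(0,\infty)$ be symmetric, homogeneous of degree one and nondecreasing in each variable. Let $a>0$ and $b\le a$. Every positive $u\in C^2(\Sn)$ with $r[u]>0$ and
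\begin{equation}\label{sol}
F(r[u])=u^a(u^2+|Du|^2)^{-b/2}
\end{equation}
is constant.
\end{theorem}

\begin{corollary}\label{CM}
Let $1\le k\le n$ and $p>1$. If $q\le p+k$, every positive, smooth, uniformly convex solution of
\begin{equation}\label{cm}
\sigma_k(D^2u+uI)=u^{p-1}(u^2+|Du|^2)^{\frac{k+1-q}2}\quad\text{on }\Sn
\end{equation}
is constant. Nonconstant solutions exist for values $q>p+k$ arbitrarily close to $p+k$.
\end{corollary}

\noindent\textbf{Remark}: For $p>1$, $n\ge2$ and no symmetry assumption, the range known to us was $q\le\max\{p,k+1\}$; see \cite[Corollary 1.7]{DL}, \cite{CL} and \cite{LW2}. Origin-symmetric solutions are studied in \cite{IM,LW2}. In the plane the solutions are classified by Li and Wan \cite{LW1} and Tao \cite{T}, and the threshold $q=p+1$ appears there.

The earlier proofs use the Aleksandrov reflection principle of Chow and Gulliver \cite{CG}, one hyperplane at a time, and this forces $\delta\le0$. We use maximum principles for functions of two points instead. The method follows the modulus of continuity estimates of Andrews and Clutterbuck \cite{AC}. We also move the two points at different rates, a device from the theory of viscosity solutions \cite{IL}. Lemma \ref{one} uses a quotient of powers of $u$ and $\rho$; similar test functions occur in elliptic gradient estimates such as \cite{CH}. The curvature estimates of Section 3 are variants of those in \cite{G2,DL}, and the monotone functional of Section 7 comes from \cite{CL,DL}. The example in Theorem \ref{sharp}(iii) is of the type found in \cite{AMZ,I}.

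Section 2 fixes notation and records the evolution equations. Section 3 reduces convergence to gradient estimates, which are proved in Section 4. Theorem \ref{main} follows in Section 5. Section 6 contains a comparison lemma for convex bodies. Theorems \ref{gauss} and \ref{sharp} are proved in Sections 7 and 8, and Theorem \ref{soliton} and Corollary \ref{CM} in Section 9.

\section{Preliminary}

\subsection{Star-shaped hypersurfaces}
We write $\nabla$ for the connection of $M$, $D$ for that of $\Sn$, and $h$ for the second fundamental form. Define $\theta\in[0,\pi/2)$ by $u=\rho\cos\theta$. Then $|X^\top|=\rho\sin\theta$, and $\tan\theta=|D\log\rho|$ when $M$ is viewed as a radial graph. Put
\[
\omega(M)=\sup_{z\ne z'\in M}\frac{|z|-|z'|}{|z-z'|}.
\]
We have
\begin{equation}\label{om}
\sin\theta\le\omega\le\tanh\Big(\frac\pi2\max_M\tan\theta\Big),\qquad\frac{\rho_{\max}}{\rho_{\min}}\le\frac{1+\omega}{1-\omega}.
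\end{equation}
The first inequality follows by letting $z'\to z$, and the last from $|z-z'|\le|z|+|z'|$. For the second, let $2s$ be the angle between $z$ and $z'$, let $|z|/|z'|=e^{2\ell}\ge1$, and let $L=\max\tan\theta$. Then
\[
\frac{(|z|-|z'|)^2}{|z-z'|^2}=\frac{\sinh^2\ell}{\sinh^2\ell+\sin^2s},\qquad
\sinh\ell\le\sinh(Ls)\le\sinh\Big(\frac{\pi L}2\Big)\sin s .
\]

\subsection{Evolution equations}
Concavity gives $f\le H/n$ and $\sum_if^{ii}\ge1$. Set $\Phi=\rho^2/2$, $Q=S/u$, and
\[
A^{ij}=\frac{\beta S}{f}f^{ij},\qquad B=A^{ij}(h^2)_{ij},\qquad
\cL=\partial_t-A^{ij}\nabla_i\nabla_j+\alpha Q\langle X,\nabla\,\cdot\,\rangle .
\]
Note that $A^{ij}h_{ij}=\beta S$.

\begin{lemma}\label{ev}
Along \eqref{flow},
\begin{align}
\cL u&=Bu+S(1-\beta-\delta\sin^2\theta),\label{Lu}\\
\cL\Phi&=-\tr A+Su(1+\beta+\alpha\tan^2\theta),\label{LPhi}\\
\cL S&=BS+S^2(\alpha/u+\delta u/\rho^2).\label{LS}
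\end{align}
If $\alpha\le0$, then in an orthonormal frame that diagonalizes $h$,
\begin{equation}\label{Lh}
\cL h^1_1\le B\kappa_1-(1+\beta-\alpha)S\kappa_1^2-\alpha Q\kappa_1-\delta S(\log\rho)_{;11}.
\end{equation}
\end{lemma}

\begin{proof}
The three identities follow by substitution from the standard formulas
\begin{gather*}
\partial_tu=S-\langle X,\nabla S\rangle,\qquad\partial_t\Phi=Su,\qquad\partial_th^i_j=-\nabla^i\nabla_jS-S(h^2)^i_j,\\
\nabla u=h(X^\top),\qquad u_{;ij}=\langle X,\nabla h_{ij}\rangle+h_{ij}-u(h^2)_{ij},\qquad\Phi_{;ij}=g_{ij}-uh_{ij}.
\end{gather*}
For \eqref{Lh}, use $\alpha\le0<\beta$ to get
\[
-\frac{S_{;11}}S\le-(\log S)_{;11}\le-\alpha\frac{u_{;11}}u-\delta(\log\rho)_{;11}+\beta\frac{f_{;11}}f .
\]
By concavity and Simons' identity, $f_{;11}\le f^{ij}h_{11;ij}+\kappa_1f^{ij}(h^2)_{ij}-f\kappa_1^2$. Inserting this and the formula for $u_{;11}$ gives \eqref{Lh}.
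\end{proof}

Let $\iota>0$. For any $T>0$ put $\varphi_T=(\iota(T-t))^{-1/\iota}$. In the time $\tau=\log(\varphi_T(t)/\varphi_T(0))$, the rescaled embedding $X/\varphi_T$ solves the normalized flow
\begin{equation}\label{nflow}
\partial_\tau X=S\nu-X .
\end{equation}
Under \eqref{nflow}, the right-hand sides of \eqref{Lu}--\eqref{Lh} acquire the extra terms $-u$, $-2\Phi$, $-(\iota+1)S$ and $+\kappa_1$, respectively.

\subsection{Convex hypersurfaces}
A uniformly convex $M$ enclosing the origin can be parametrized by its normal $x\in\Sn$. Then $X=ux+Du$, the eigenvalues of $r[u]$ are the principal radii, $\min u=\rho_{\min}$ and $\max u=\rho_{\max}$. The flow becomes $\partial_tu=S$. If $\xi=X/\rho$, then (see \cite[Section 2]{DL})
\begin{equation}\label{jac}
d\xi=u\rho^{-n-1}\det r[u]\,dx,\qquad\frac{\partial_t\rho}\rho(\xi)=\frac{\partial_tu}u(x)=Q .
\end{equation}

\section{A priori estimates of the normalized flow}

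In Sections 3--5 we assume $\alpha\le0<\beta$ and $\iota>0$.

\begin{lemma}\label{reg}
Let $X$ be an admissible solution of \eqref{nflow} on $[0,\tau_*)$, $\tau_*\le\infty$, with $C_0^{-1}\le u\le\rho\le C_0$. Then $\kappa$ stays in a compact subset of $\Gamma$, and the radial function is bounded in every $C^k(\Sn)$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
Write $|\nabla v|_A^2=A^{ij}v_{;i}v_{;j}$, so that $\cL\log v=\cL v/v+|\nabla\log v|_A^2$.

\emph{Lower bound for $S$.} Take $N=(\iota+2)C_0^2$. By \eqref{LPhi} and \eqref{LS},
\[
\cL(\log S-N\Phi)\ge N\rho^2-(\iota+1)-CS\ge1-CS .
\]
The maximum principle bounds $S$ from below.

\emph{Upper bound for $S$.} Let $c_0=1/(2C_0)$ and $W=\log S-\log(u-c_0)+N\Phi$, now with $N\in(0,1)$ small. At a spatial maximum of $W$ we have $\nabla\log S=\nabla\log(u-c_0)-N\nabla\Phi$, and hence
\[
\cL W\le-\frac{c_0B}{u-c_0}-N\tr A+\frac{2N|\nabla u|_A|\nabla\Phi|_A}{u-c_0}+N^2|\nabla\Phi|_A^2+C(1+S).
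\]
Since $|\nabla u|_A^2\le\rho^2B$ and $|\nabla\Phi|_A^2\le\rho^2\tr A$, the right-hand side is at most $(CN^2-N)\tr A+C(1+S)$. Fix $N$ with $CN\le1/2$. As $\tr A\ge\beta S/f\ge cS^{1+1/\beta}$, the maximum principle bounds $S$ from above. Thus $f$ lies between two positive constants.

\emph{Curvature bound.} Consider a new maximum of $\kappa_{\max}/u$. As usual we may replace $\kappa_{\max}=\kappa_1$ by $h^1_1$ there. In $\cL(\log h_1^1-\log u)$ the terms $B$ cancel, and so do the gradient terms. Since $|(\log\rho)_{;11}|\le C(1+\kappa_1)$, we obtain for $\kappa_1\ge1$
\[
0\le-(1+\beta-\alpha)S\kappa_1+C .
\]
So $\kappa_{\max}$ is bounded. Since $H>0$ and $f\ge c$, the curvatures stay in a compact subset of $\Gamma$.

The equation for $\log\rho$ on $\Sn$ is now uniformly parabolic, and it is convex in the second derivatives. The Evans--Krylov theorem \cite{K} and Schauder theory give the higher estimates.
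\end{proof}

\begin{corollary}\label{crit}
For a solution of \eqref{flow} we have $T^*<\infty$, and the following hold.
\begin{enumerate}
\item[(a)] If $\rho$ is bounded on $[0,T^*)$, then $\inf u=0$.
\item[(b)] If $\max_{M_t}\theta\to0$ as $t\to T^*$, the solution becomes round. If moreover $\max\theta\le C\rho_{\min}^{-\eps}$ for some $\eps>0$, the convergence is exponential.
\end{enumerate}
\end{corollary}

\begin{proof}
Comparison with centered spheres gives $\rho_{\min}'\ge\rho_{\min}^{1+\iota}$ and $\rho_{\max}'\le\rho_{\max}^{1+\iota}$. The first inequality shows that $T^*<\infty$ and $\rho_{\min}\le\varphi$.

If $\rho$ is bounded and $\inf u>0$, apply Lemma \ref{reg} to $X/\varphi_T$ with $T>T^*$. The solution then extends beyond $T^*$, which is impossible. This proves (a).

In (b) we have $\inf u>0$, so $\rho_{\max}\to\infty$ by (a). The second differential inequality then gives $\varphi\le\rho_{\max}$. Hence $|\log(\rho/\varphi)|\le\pi\max\tan\theta\to0$. Lemma \ref{reg} for $X/\varphi$ and interpolation finish the proof.
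\end{proof}

\section{Gradient estimates of the original flow}

For $\lambda\ge0$ and $0\le c<1$ put
\[
\Theta(z)=\sqrt{\lambda^2+|z|^2},\qquad\vartheta(c)=\frac{1-\sqrt{1-c^2}}{1+\sqrt{1-c^2}} .
\]
The function $\vartheta$ is increasing, and $\vartheta(\tanh y)=\tanh^2(y/2)$. Write $\mu_+=\max\{\mu,0\}$.

\begin{lemma}\label{two}
Let $t_0\in[0,T^*)$, $r_0=\rho_{\min}(t_0)$ and $0<c<1$. Suppose that
\begin{equation}\label{cond}
\mu+\mu_+\lambda^2/r_0^2+\beta\vartheta(c)\le1 .
\end{equation}
If the inequality
\[
Z(z,z'):=\Theta(z)-\Theta(z')-c|z-z'|\le0\qquad\text{for all }z,z'\in M_t
\]
holds at $t=t_0$, then it holds for all $t\in[t_0,T^*)$.
\end{lemma}

\begin{proof}
\emph{Step 1: separating the two points.} Fix $t_1<T^*$ and $C>\iota\max_{[t_0,t_1]}Q$. Let $\eps(t)=\eps_0e^{Ct}$ with $\eps_0>0$, and $\widetilde M_t=e^{-\eps(t)}M_t$. This hypersurface lies in the open region $\Omega_t$ bounded by $M_t$. Its normal velocity is $\tilde u(Q-C\eps)$, while the function $S$ evaluated on it equals $\tilde uQe^{-\iota\eps}\ge\tilde uQ(1-\iota\eps)$. So $\widetilde M_t$ moves strictly more slowly than its own $S$.

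The function $Z(\cdot,z')$ has no local maximum in $\R^{n+1}\setminus\{z'\}$. Indeed, along each ray from $z'$ it is strictly convex, unless $\lambda=0$ and the ray lies on a line through the origin. In that case it is convex and piecewise linear with nonzero slopes. Consequently $Z<0$ on $\widetilde M_{t_0}\times M_{t_0}$.

We show that $Z<0$ on $\widetilde M_t\times M_t$ for all $t\le t_1$. Letting $\eps_0\to0$ then proves the lemma. Suppose that the maximum of $Z$ first reaches $0$ at time $t$ and at the pair $(z,z')$. Unprimed quantities refer to $\widetilde M_t$ at $z$, and primed ones to $M_t$ at $z'$.

\emph{Step 2: first derivatives.} Let $d=|z-z'|$, $e=(z-z')/d$, $\gamma=\sqrt{1-c^2}$ and $m=\gamma^2d/2$. Since $\Theta-\Theta'=cd$, we have $\langle z+z',e\rangle=(\Theta^2-\Theta'^2)/d=c(\Theta+\Theta')$. Also $\langle z-z',e\rangle=d$. Therefore, for some $w\perp e$,
\[
z=w+(c\Theta+m)e,\qquad z'=w+(c\Theta'-m)e .
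\]
The Euclidean gradients of $Z$ in $z$ and $z'$ are $(w+me)/\Theta$ and $-(w-me)/\Theta'$. They are nonzero, and normal to the respective hypersurfaces.

By Step 1, $Z(\cdot,z')\le0$ inside $\widetilde M_t$, so the first gradient points outwards. The function $Z(z,\cdot)$ is concave, and the convex set where it is positive is nonempty. This set misses $M_t$ and has $z\in\Omega_t$ in its closure, so it lies in $\Omega_t$. Thus the second gradient points inwards. With $R=(|w|^2+m^2)^{1/2}$ we conclude that
\begin{equation}\label{pos}
R\nu=w+me,\quad R\nu'=w-me,\quad z=R\nu+c\Theta e,\quad z'=R\nu'+c\Theta'e .
\end{equation}
In particular, the reflection $v\mapsto\hat v=v-2\langle v,e\rangle e$ maps $\nu$ to $\nu'$ and $T_z\widetilde M_t$ to $T_{z'}M_t$.

By \eqref{pos}, $\sin\theta=c|e^\top|\Theta/\rho$ and $\sin\theta'=c|e^\top|\Theta'/\rho'$, with the same value of $|e^\top|$. Since $\rho>\rho'$, we get $\theta\le\theta'$. Put $x^2=\Theta/\Theta'$, $x>1$. For radii at least $r_0$ we have $1\le d\log\rho/d\log\Theta\le1+\lambda^2/r_0^2$. As $\alpha\le0$, it follows that
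\begin{equation}\label{weight}
\frac{u^\alpha\rho^\delta}{u'^\alpha\rho'^\delta}=\Big(\frac\rho{\rho'}\Big)^\mu\Big(\frac{\cos\theta}{\cos\theta'}\Big)^\alpha\le x^{2(\mu+\mu_+\lambda^2/r_0^2)} .
\end{equation}

\emph{Step 3: second derivatives.} Let $v\in T_z\widetilde M_t$ be a unit vector and $v_e=\langle v,e\rangle$. By \eqref{pos}, the Euclidean Hessian of $Z$ in the direction $(v,\sigma\hat v)$ is
\begin{equation}\label{hess}
(1-c^2v_e^2)\Big(\frac1\Theta-\frac{\sigma^2}{\Theta'}\Big)-\frac{c(1-\sigma)^2}d(1-v_e^2).
\end{equation}
Choose $\sigma=\dfrac{1+\gamma x}{x(x+\gamma)}$. Then
\[
1-\sigma=\frac{x^2-1}{x(x+\gamma)},\qquad\frac1{x^2}-\sigma^2=\frac{c^2(x^2-1)}{x^2(x+\gamma)^2}.
\]
Since $cd=\Theta'(x^2-1)$, this gives $1/\Theta-\sigma^2/\Theta'=c(1-\sigma)^2/d$. So \eqref{hess} equals $c(1-\sigma)^2\gamma^2v_e^2/d\ge0$. The second derivative test on $\widetilde M_t\times M_t$ now yields
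\[
\frac R\Theta h(v,v)\ge\sigma^2\frac R{\Theta'}h'(\hat v,\hat v),\qquad\text{that is,}\qquad
h(v,v)\ge\Big(\frac{1+\gamma x}{x+\gamma}\Big)^2h'(\hat v,\hat v).
\]
Moreover,
\[
x\frac{d}{dx}\log\frac{x+\gamma}{1+\gamma x}=\frac{1-\gamma^2}{1+\gamma^2+\gamma(x+x^{-1})}\le\vartheta(c).
\]
By the monotonicity and homogeneity of $f$, we obtain $f(\kappa')/f(\kappa)\le x^{2\vartheta(c)}$. Together with \eqref{weight} and \eqref{cond}, this gives $S/S'\le x^2$. But Step 1 and \eqref{pos} give
\[
0\le\partial_tZ<R\Big(\frac S\Theta-\frac{S'}{\Theta'}\Big),
\]
so that $S/S'>x^2$. This is a contradiction.
\end{proof}

\begin{proposition}\label{small}
If $\mu+\beta\vartheta(\omega(M_{t_0}))<1$ for some $t_0$, the solution becomes round exponentially.
\end{proposition}

\begin{proof}
Write $\omega(t)=\omega(M_t)$ and $\omega_0=\omega(t_0)$. Lemma \ref{two} with $\lambda=0$ shows that $\omega$ is nonincreasing for $t\ge t_0$. By \eqref{om}, $u\ge(1-\omega_0^2)^{1/2}\rho$ and $\rho_{\max}\le L\rho_{\min}$, where $L=(1+\omega_0)/(1-\omega_0)$. Corollary \ref{crit}(a) gives $\rho_{\min}\to\infty$.

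Fix $\eta>0$ with $\mu+\mu_+\eta^2+\beta\vartheta(\omega_0)\le1$. Let $t_1\ge t_0$ with $\omega(t_1)>0$, and put $r=\rho_{\min}(t_1)$ and $\lambda=\eta r$. For $\rho\le Lr$ we have $d\Theta/d\rho\le(1+\eta^2/L^2)^{-1/2}$. So Lemma \ref{two} applies from time $t_1$ with $c=\omega(t_1)(1+\eta^2/L^2)^{-1/2}$.

Let $t_2$ be the time at which $\rho_{\min}=2Lr$. For $\rho\ge2Lr$ we have $d\Theta/d\rho\ge(1+\eta^2/(4L^2))^{-1/2}$. Hence
\[
\omega(t_2)\le\Big(\frac{1+\eta^2/(4L^2)}{1+\eta^2/L^2}\Big)^{1/2}\omega(t_1).
\]
Iteration gives $\sin\theta\le\omega\le C\rho_{\min}^{-\eps}$ for some $\eps>0$, and Corollary \ref{crit}(b) applies.
\end{proof}

The next lemma replaces convexity when $\alpha<0$.

\begin{lemma}\label{one}
Let $\alpha<0$, and let $\theta_*$ be the number defined in \eqref{star}. Then $\rho_{\max}\to\infty$ as $t\to T^*$, and there is a time $t_1<T^*$ at which $\max\theta\le\theta_*$.
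\end{lemma}

\begin{proof}
Put $\zeta=2\iota/|\alpha|$, $N=1+\zeta$ and $\theta_0=\arctan\sqrt{2(1+\beta)/|\alpha|}$. Let $\eps>0$ be so small that $\eps\rho^\zeta<\min\{\cos\theta,\cos\theta_0\}$ on $M_0$. We claim that
\begin{equation}\label{claim}
u>\eps\rho^N\qquad\text{as long as}\qquad\eps\rho_{\max}^\zeta<\cos\theta_0 .
\end{equation}
Write $\eps\rho^N=G(\Phi)$ and consider a first zero of $u-G$. At this point $\cos\theta=\eps\rho^\zeta$, so $\theta>\theta_0$. Also $G'=Nu/\rho^2$ and $G''=(N-2)G'/\rho^2$. From $\nabla u=G'\nabla\Phi$ we see that $X^\top$ is a principal direction, say $e_1$, with $\kappa_1=G'>0$. By \eqref{Lu} and \eqref{LPhi},
\begin{align*}
\cL(u-G)={}&\sum_iA^{ii}(u\kappa_i^2+G')+A^{11}G''\rho^2\sin^2\theta\\
&+S\big[1-\beta-\delta\sin^2\theta-N(1+\beta)\cos^2\theta-N\alpha\sin^2\theta\big].
\end{align*}
The coefficient of $A^{11}$ is $\kappa_1(\zeta+2\cos^2\theta)\ge2\kappa_1\cos^2\theta$. For $i\ge2$, the coefficient of $A^{ii}$ is
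\[
u\kappa_i^2+Nu/\rho^2\ge2|\kappa_i|\cos\theta\ge2\kappa_i\cos^2\theta .
\]
So the first line is at least $2\beta S\cos^2\theta$. Collecting terms,
\[
\cL(u-G)\ge S\big[(\zeta|\alpha|-\iota)\sin^2\theta-\zeta(1+\beta)\cos^2\theta\big]=\iota S\cos^2\theta\,(\tan^2\theta-\tan^2\theta_0)>0 .
\]
This is impossible at a first zero, and \eqref{claim} follows.

If $\rho$ were bounded, \eqref{claim} with small $\eps$ would contradict Corollary \ref{crit}(a). So $\rho_{\max}\to\infty$, and there is a time $t_1$ with $\eps\rho_{\max}^\zeta=\cos\theta_0$. At this time let $\bar\theta=\arccos(\eps\rho^\zeta)$, viewed as a function on $\Sn$. Then $\min\bar\theta=\theta_0$, and $\theta\le\bar\theta$ by \eqref{claim}. Furthermore
\[
\tan\bar\theta\,|D\bar\theta|=\zeta|D\log\rho|=\zeta\tan\theta\le\zeta\tan\bar\theta .
\]
Hence $|D\bar\theta|\le\zeta$, and $\theta\le\theta_0+\pi\zeta=\theta_*$.
\end{proof}

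\section{Proof of Theorem \ref{main}}

\emph{Case (iii).} By \eqref{om}, $\vartheta(\omega(M_0))\le\tanh^2(\frac\pi4\max|D\log\rho_0|)$. So Proposition \ref{small} applies.

\emph{Case (ii).} Under \eqref{star}, Lemma \ref{one} shows that the hypothesis of case (iii) holds at time $t_1$. It remains to derive \eqref{star} from $\mu\le1-8\beta(1+\beta)/|\alpha|$. Put $y=(1-\mu)/\beta\in(0,1)$. Then $\iota=\beta(1-y)$ and $|\alpha|\ge8(1+\beta)/y$, so
\[
\theta_*\le\frac{\sqrt y}2+\frac\pi4y(1-y)\le\Big(\frac12+\frac\pi8\Big)\sqrt y<0.9\sqrt y .
\]
Since $\tan$ is convex on $[0,\pi/2)$ and $\tan0.9<4/\pi$, we get $\frac\pi4\tan\theta_*<\sqrt y$. Thus $\beta\tanh^2(\frac\pi4\tan\theta_*)<\beta y=1-\mu$.

\emph{Case (i).} Let $R_0=\rho_{\max}(0)$. Take $c$ so small that $\beta\vartheta(c)\le1$, and let $\lambda=R_0/c$. Then $\Theta$ is $c$-Lipschitz on the ball of radius $R_0$, and \eqref{cond} holds because $\mu\le0$. Lemma \ref{two} gives
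\[
|z|^2-|z'|^2\le c\,\big(\Theta(z)+\Theta(z')\big)|z-z'|\qquad\text{for }z,z'\in M_t .
\]
Letting $c\to0$ we obtain $|z|^2-|z'|^2\le2R_0|z-z'|$. Therefore
\[
\rho_{\max}-\rho_{\min}\le2R_0,\qquad\sin\theta\le\omega\le R_0/\rho_{\min}.
\]
If $\alpha<0$, then $\rho_{\max}\to\infty$ by Lemma \ref{one}. If $\Gamma=\Gamma_+$, the same follows from Corollary \ref{crit}(a), since $u\ge\rho_{\min}(0)$. In both cases Corollary \ref{crit}(b) completes the proof. \qed

\section{A comparison lemma for convex bodies}

The following lemma involves no equation and no smoothness, and it allows the origin to lie on the boundary. For $a>0$ and $b\le a$ put
\[
G(U,P)=U^a(U^2+P^2)^{-b/2},\qquad U\ge0,\ P>0 .
\]
For $x\ne y$ in $\Sn$, let $w\mapsto\hat w$ be the reflection of $\R^{n+1}$ that exchanges $x$ and $y$. It maps $T_x\Sn$ to $T_y\Sn$.

\begin{lemma}\label{geo}
Let $v\ge0$ be a nonconstant support function of a compact convex set. There are points $x_0\ne\pm y_0$, numbers $\sigma\ge1$ and $P>0$, and a function $\Psi$ smooth near $(x_0,y_0)$, such that with $U=v(x_0)$ and $V=v(y_0)$:
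\begin{enumerate}
\item[(a)] $v(x)-v(y)-\Psi(x,y)$ has a local maximum at $(x_0,y_0)$, and $|D_x\Psi|=|D_y\Psi|=P$ there;
\item[(b)] $D^2\Psi\big((w,\sigma\hat w),(w,\sigma\hat w)\big)+(U-\sigma^2V)|w|^2\le0$ for all $w\in T_{x_0}\Sn$;
\item[(c)] $\sigma^2G(V,P)<G(U,P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may assume $\max v=1$. Let $s=s(x,y)\in[0,\pi/2]$ be half the spherical distance. Fix a smooth $\chi:[0,\pi/2]\to[0,1]$ with $\chi=0$ on $[0,\pi/6]$ and $\chi=1$ on $[\pi/3,\pi/2]$. For small $\eta>0$ put
\[
\phi(s)=2\sin s-\eta\chi(s)\cos s,\qquad\lambda_*=\sup_{x\ne y}\frac{v(x)-v(y)}{\phi(s)} .
\]
Then $\phi'>0$ on $[0,\pi/2]$, and $\frac12(1-\min v)\le\lambda_*<\infty$. We will take $\Psi=\lambda\phi(s)$ with $0<\lambda\le\lambda_*$. The pair $x_0\ne y_0$ will be a point where $v(x)-v(y)-\Psi$ attains its global maximum $\eps\ge0$. In particular $U>V$.

Let $Y$ be a point of the convex set with $\langle Y,x_0\rangle=U$. Then $\langle Y,x\rangle-\Psi(x,y_0)$ is maximal at $x=x_0$. This excludes $x_0=-y_0$, because $\phi'(\pi/2)>0$ gives $-\Psi(\cdot,y_0)$ a conical minimum at $-y_0$. So (a) holds with $P=\lambda\phi'/2$, and $Y=Ux_0+D_x\Psi$. From $|Y|\le1$ and $V\ge\langle Y,y_0\rangle$ we get
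\begin{equation}\label{cvx}
U^2+P^2\le1,\qquad V\ge U\cos2s-P\sin2s .
\end{equation}
For $0<\ell\le U$,
\[
\partial_\ell\log G(\ell,P)=\frac{(a-b)\ell^2+aP^2}{\ell(\ell^2+P^2)}\ge\frac{aP^2}U .
\]
Hence (c) follows from
\begin{equation}\label{gain}
2(\sigma-1)<aP^2(U-V)/U .
\end{equation}
The quadratic form in (b) has one eigenvalue $E_1$ along the geodesic through $x_0$ and $y_0$, and one eigenvalue $E_2$ on the orthogonal complement. Differentiating $\cos2s=\langle x,y\rangle$ twice gives
\begin{align*}
E_1&=U-\sigma^2V+\tfrac\lambda4(1+\sigma)^2\phi'',\\
E_2&=U-\sigma^2V+\tfrac\lambda4\phi'\big[(1-\sigma)^2\cot s-(1+\sigma)^2\tan s\big].
\end{align*}
We must arrange that $E_1,E_2\le0$ and that \eqref{gain} holds.

\emph{Case 1: the supremum $\lambda_*$ is attained.} Take $\lambda=\lambda_*$, so that $U-V=\lambda\phi$. If $s\notin(\pi/6,\pi/3)$, take $\sigma=1$. Then $E_1=\lambda(\phi+\phi'')=0$ and $E_2=\lambda(\phi-\phi'\tan s)\le0$, and \eqref{gain} is clear.

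If $s\in(\pi/6,\pi/3)$ and $1\le\sigma\le2$, then $U-\sigma^2V\le\lambda\phi$ gives
\[
E_i/\lambda\le-(\sigma-1)+C\eta+C(\sigma-1)^2,\qquad i=1,2,
\]
where $C$ depends only on $\chi$. Take $\sigma=1+2C\eta$. For small $\eta$ we get $E_1,E_2\le0$. Also \eqref{gain} holds, since its right-hand side has a positive lower bound independent of $\eta$.

\emph{Case 2: the supremum is not attained.} Let $\lambda\uparrow\lambda_*$ with $\lambda<\lambda_*$. Then $\eps>0$, and $s\to0$, since otherwise a limit pair would attain $\lambda_*$. So we may assume $\phi=2\sin s$ and $P=\lambda\cos s$, and then
\[
\eps=U-V-2\lambda\sin s\le2(\lambda_*-\lambda)\sin s .
\]
Put $W=V+\lambda\sin s$ and $\sigma=1+\eps/W$, so that $U-\lambda\sin s=\sigma W$. Then
\[
E_1\le E_2=\sigma W-\sigma^2W+\frac{\lambda(\sigma-1)^2}{2\sin s}=(\sigma-1)\Big(\frac{\lambda\eps}{2W\sin s}-\sigma W\Big).
\]
The second inequality in \eqref{cvx} says that $\eps\le2\sigma W\sin^2s$. Since $\lambda\sin s\le W$, it follows that $E_2\le0$. Finally, for $\lambda$ near $\lambda_*$ we have $U\le3W$, and
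\[
2(\sigma-1)\le\frac{4(\lambda_*-\lambda)\sin s}W<a\lambda^2\cos^2s\,\frac{2\lambda\sin s}{3W}\le aP^2\frac{U-V}U .
\]
This is \eqref{gain}.
\end{proof}

\section{Proof of Theorem \ref{gauss}}

Necessity follows from Theorem \ref{sharp}(i), which is proved in the next section. The case $\mu\le0$ is Theorem \ref{main}(i). So let $0<\mu\le1$. Since $u\ge\rho_{\min}(0)$, Corollary \ref{crit}(a) gives $\rho_{\max}\to\infty$. We will prove that
\begin{equation}\label{ratio}
\rho_{\min}/\rho_{\max}\to1\qquad\text{as }t\to T^* .
\end{equation}
By convexity $\cos\theta\ge\rho_{\min}/\rho_{\max}$, so \eqref{ratio} and Corollary \ref{crit}(b) show that the solution becomes round. If $\mu<1$, Proposition \ref{small} then gives the exponential rate.

\emph{Step 1: the monotone functional.} Put
\[
a=\frac{1-\alpha}\beta,\qquad b=\frac\delta\beta,\qquad p=1+na,\qquad q=n+1+nb,
\]
so that $0<b\le a$. Define
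\[
I=\int_{\Sn}u^p\,dx,\qquad J=\int_{\Sn}\rho^q\,d\xi,\qquad\mathcal J=\frac1p\log I-\frac1q\log J,\qquad\Lambda=\Big(\frac JI\Big)^{\beta/n}.
\]
Both $Q$ and $\Lambda$ are homogeneous of degree $\iota$ under dilations, so $g=Q/\Lambda$ is scale invariant. So is $\mathcal J$. Let $dm=u^p\,dx/I$, a probability measure. By \eqref{jac}, $\rho^q\,d\xi=Q^{n/\beta}u^p\,dx$, and hence $\int g^{n/\beta}dm=1$. In this section we use the time $\tau$ defined by $d\tau=\Lambda\,dt$. Then $\partial_\tau u=gu$, and
\[
\frac{d\mathcal J}{d\tau}=\int(g-g^{1+n/\beta})\,dm=-\mathcal E,\qquad\mathcal E=\int(g-1)(g^{n/\beta}-1)\,dm\ge0 .
\]
Convexity gives $I\ge c\rho_{\max}^p$, and clearly $J\le C\rho_{\max}^q$. So $\mathcal J$ is bounded below. Therefore $\mathcal J$ has a finite limit and $\int\mathcal E\,d\tau<\infty$. For every $\eps>0$,
\begin{equation}\label{L1}
\int|g-1|\,dm\le\eps+C_\eps\mathcal E .
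\end{equation}
In particular $\frac{d}{d\tau}\log I=p\int g\,dm\le C(1+\mathcal E)$. Since $I\to\infty$, the time $\tau$ ranges over $[0,\infty)$.

\emph{Step 2: limits are stationary.} Let $\tau_j\to\infty$, and put
\[
v_j(x,s)=e^{-s}u(x,\tau_j+s)/\rho_{\max}(\tau_j),\qquad|s|\le1 .
\]
Then $\partial_sv_j=(g-1)v_j$. By \eqref{L1}, $\int_{-1}^1\int|g-1|\,dm\,ds\to0$. It follows that $I[v_j(\cdot,s)]/I[v_j(\cdot,0)]\to1$ and $\|v_j(\cdot,s)^p-v_j(\cdot,0)^p\|_{L^1}\to0$, uniformly in $s$.

The support functions $v_j(\cdot,s)$ are thus uniformly bounded and uniformly Lipschitz. Along a subsequence, they converge uniformly on $\Sn\times[-1,1]$ to a support function $v\ge0$ that does not depend on $s$ and has $\max v=1$. Since $I[v_j]$ and $\mathcal J$ converge, $\Lambda_j(s):=\Lambda[v_j(\cdot,s)]$ converges uniformly to a constant $\Lambda_0>0$. The equation for $v_j$ can be written as
\begin{equation}\label{vj}
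(\det r[v_j])^{\beta/n}=\Lambda_j\,(v_j+\partial_sv_j)\,v_j^{-\alpha}\,(v_j^2+|Dv_j|^2)^{-\delta/2}.
\end{equation}

\emph{Step 3: $v$ is constant.} Suppose not, and apply Lemma \ref{geo}. By adding $|x-x_0|^4+|y-y_0|^4$ to $\Psi$, we may assume that the maximum in (a) is strict. For large $j$, the function
\[
v_j(x,s)-v_j(y,s')-\Psi(x,y)-s^2-s'^2
\]
then has a local maximum at a point $(x_j,s_j,y_j,s_j')\to(x_0,0,y_0,0)$.

At both $(x_j,s_j)$ and $(y_j,s_j')$ we have $\partial_sv_j\to0$ and $|Dv_j|\to P>0$. Let $r_j$ and $r_j'$ be the matrices $r[v_j]$ at these two points. By \eqref{vj},
\begin{equation}\label{dets}
(\det r_j)^{1/n}\to\Lambda_0^{1/\beta}G(U,P)>0,\qquad(\det r_j')^{1/n}\to\Lambda_0^{1/\beta}G(V,P).
\end{equation}
The second limit is valid also when $V=0$, because $\alpha\le0$ and $P>0$.

The second derivative test in $x$ alone gives $r_j\le CI$. With \eqref{dets} this gives $r_j\ge cI$. The test in the direction $(w,\sigma\hat w)$, together with (b), gives
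\[
r_j(w,w)\le\sigma^2r_j'(\hat w,\hat w)+o(1)|w|^2 .
\]
Since $r_j\ge cI$, the error can be absorbed on the left. Taking determinants and using \eqref{dets}, we find $G(U,P)\le\sigma^2G(V,P)$. This contradicts (c).

Thus $v\equiv1$. As the sequence $\tau_j$ was arbitrary, \eqref{ratio} follows. \qed

\section{Proof of Theorem \ref{sharp}}

\emph{Part (i).} Let $M_0$ be centered on the positive $\xi_1$-axis, and suppose that the solution becomes round. Let $w=\log(\rho/\varphi)$, and let $W$ be $w$ minus its reflection in $\{\xi_1=0\}$. On the hemisphere $\{\xi_1>0\}$, the function $W$ is initially positive, and it vanishes on the boundary. As a difference of two admissible solutions of the normalized flow, it solves a linear uniformly parabolic equation
\[
\partial_\tau W=\mathcal PW:=a^{ij}D_iD_jW+b^iD_iW+cW
\]
with bounded coefficients. Since $w\to0$ in $C^2$, the coefficients can be chosen to converge to those of the linearization $\frac\beta n\Delta+\iota$ at the unit sphere.

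Fix $\eta>0$ with $\eta(1+\beta)<\mu-1$. Put $Y=D\xi_1/\xi_1$. Since $D^2\xi_1=-\xi_1I$,
\[
\frac{\mathcal P\xi_1^{1+\eta}}{\xi_1^{1+\eta}}=c+(1+\eta)\big(\eta\,a^{ij}Y_iY_j+b^iY_i-\tr a\big)\ge c-(1+\eta)\tr a-C_\eta|b|^2 .
\]
The right-hand side tends to $\mu-1-\eta\beta>\eta$. So $e^{\eta\tau}\xi_1^{1+\eta}$ is a subsolution for $\tau\ge\tau_0$, if $\tau_0$ is large. The strong maximum principle and Hopf's lemma give $W(\cdot,\tau_0)\ge\eps\xi_1$ for some $\eps>0$. Hence $W\ge\eps e^{\eta(\tau-\tau_0)}\xi_1^{1+\eta}$ for $\tau\ge\tau_0$. This contradicts $w\to0$.

\emph{Part (ii).} Choose a smooth function $G$ on $\R$ that is positive exactly on $(-1,3)$, affine with nonzero slope near $-1$ and near $3$, and equal to $s^2$ near $s=1$. We also require $2G-sG'\ge0$ on $[-1,3]$. This can be arranged, since it only asks that $G/s^2$ be nonincreasing in $|s|$ on each side of $0$. For small $\eta\ge0$ let
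\[
M^\eta=\{(s,y)\in\R\times\R^n:\ |y|^2=\eps^2(G(s)+\eta)\}.
\]
Fix $\eps$ so small that $M^0$ is mean convex. This is possible because its ends are pieces of paraboloids, and elsewhere $H\sim(n-1)/(\eps\sqrt G)$ as $\eps\to0$. The support function has the sign of $2(G+\eta)-sG'$, so $M^\eta$ is star-shaped for small $\eta>0$.

Near $s=1$, $M^0$ is a cone with vertex at the origin. There $u=0$ and $S$ is a constant multiple of $\rho^{\delta+\beta}$. Hence
\[
\partial_tu=S-\langle X,\nabla S\rangle=(1-\delta-\beta)S<0 .
\]
For $\alpha=0$ the flow is parabolic whether or not $u>0$. So the solution starting from $M^0$ has $u<0$ somewhere at a small positive time. By continuous dependence on the initial data, the same holds for $M^\eta$ with small $\eta>0$.

\emph{Part (iii).} The support function solves
\begin{equation}\label{lap}
\partial_tu=S=u^\alpha(u^2+|Du|^2)^{\delta/2}(\Delta u/n+u)^\beta .
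\end{equation}
This is parabolic whenever $u>0$ and $\Delta u+nu>0$. For $u=u(\psi)$, where $\psi$ is the polar angle, the principal radii are $r_1=u''+u$ and $r_2=u+u'\cot\psi$, the latter with multiplicity $n-1$.

Since $\alpha>0$ and $\alpha\ne1+\beta$, we can choose $y\in\R$ with
\[
\Delta_0:=(1+\beta-\alpha)\Big(1-\frac{\alpha y^2}{1+\beta}\Big)<0 .
\]
Define $\psi_0\in(0,\pi)$ by $\cot\psi_0=\alpha y/(1+\beta)$. Let $\ell=c_1\sin\psi+c_2\cos\psi$ satisfy $\ell(\psi_0)=1$ and $\ell'(\psi_0)=y$. Then $c_1=(1+y\cot\psi_0)\sin\psi_0>0$.

Let $u_0$ be the convolution of the planar support function $\max\{c_1|\sin\psi|+c_2\cos\psi,\frac12\}$ with a narrow, even, nonnegative bump function that is positive near $0$. Then $u_0$ is smooth and positive on $\Sn$, it has $r_1\ge0$, and $r_1>0$ at both poles. Since $(r_2\sin\psi)'=r_1\cos\psi$, we have $r_2>0$ everywhere.

Near $\psi_0$, the function $u_0$ is a multiple of $\ell$. So there $r_1=0$, $\rho$ is constant, and $S$ is a constant multiple of $\ell^\alpha\sin^{-\beta}\psi$. At $\psi_0$ and $t=0$ we compute
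\[
\frac{\partial_tr_1}S=\frac{S''+S}S=1+\beta-\alpha-\alpha y^2+\beta\cot^2\psi_0+(\alpha y-\beta\cot\psi_0)^2=\Delta_0<0 .
\]
Thus $r_1$ becomes negative at once. By continuous dependence, the solution of \eqref{lap} with the uniformly convex data $u_0+\eps$ also reaches $r_1<0$ while it is smooth, if $\eps>0$ is small. At the first time when a principal radius vanishes, the curvature blows up and $M_t$ is bounded. \qed

\section{Proof of Theorem \ref{soliton} and Corollary \ref{CM}}

Suppose that $u$ is a nonconstant solution of \eqref{sol}, and apply Lemma \ref{geo} to $v=u$. By (a), $|Du|=P$ at $x_0$ and at $y_0$. By (a) and (b),
\[
r[u](x_0)(w,w)\le\sigma^2\,r[u](y_0)(\hat w,\hat w)\qquad\text{for all }w\in T_{x_0}\Sn .
\]
The monotonicity and homogeneity of $F$ give $G(U,P)\le\sigma^2G(V,P)$, contrary to (c). This proves Theorem \ref{soliton}.

The first assertion of Corollary \ref{CM} is the case $F=\sigma_k^{1/k}$, $a=(p-1)/k$, $b=(q-k-1)/k$.

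For the second, let $q$ be near $p+k$. After a dilation, \eqref{cm} becomes
\[
\log\frac{\sigma_k(r[u])}{\binom nk}-(p-1)\log u-\frac{k+1-q}2\log(u^2+|Du|^2)=0 .
\]
The function $u=1$ solves this for every $q$, and the linearization there is $\frac kn\Delta+q-p$. Restrict to $C^{2,1/2}$ functions that are rotationally symmetric about the $x_1$-axis. At $q=p+k$ the linearization is Fredholm of index zero, with kernel spanned by $x_1$. Its $q$-derivative maps $x_1$ to $x_1$, which is not in the range. The Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR} therefore gives a curve of solutions $u_s=1+sx_1+o(s)$ with $q(s)\to p+k$ as $s\to0$. For small $s\ne0$ these solutions are nonconstant, smooth and uniformly convex. By the first assertion, $q(s)>p+k$. \qed

\end{document}
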